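# One plane wave determines a convex dielectric polygon or polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Li and Zou proved that the far field of one TE-polarized plane wave determines a penetrable rectangle. They left open the case of general angles and the three-dimensional Maxwell system. We settle both for convex scatterers. One plane wave, of any frequency and direction, determines the convex hull of every homogeneous penetrable polygon or polyhedron. The material constants need not be known, and nothing is assumed about the total field at the corners. In three dimensions the medium may be anisotropic, apart from the trivial case in which the incident wave itself solves the interior equations. The proofs are global. We also show that the local lemma used for rectangles is false for almost every angle.

## 1. Introduction

### 1.1 Setting

Fix $k>0$. A *polygon* is a nonempty bounded Lipschitz open set $D\subset\mathbb R^2$ whose boundary is a finite union of segments. A *polyhedron* in $\mathbb R^3$ is defined in the same way, with planar polygonal faces. Neither has to be convex or connected. For a constant $\varepsilon$, let $\varepsilon_D$ equal $\varepsilon$ in $D$ and $1$ (or the identity matrix) outside $D$. The dot product is bilinear, and $B_r=B_r(0)$.

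**The planar problem.** Let $\varepsilon\in\mathbb C\setminus\{0,1\}$ and $\mu\in\mathbb C$. Let $w^{in}$ solve $(\Delta+k^2)w^{in}=0$ in $\mathbb R^2$. The total field $w\in H^1_{loc}(\mathbb R^2)$ satisfies
$$
\nabla\cdot(\varepsilon_D^{-1}\nabla w)+k^2\mu_Dw=0, \tag{1}
$$
and $w-w^{in}$ satisfies the Sommerfeld radiation condition. Its far-field pattern is $w^\infty$. The TE problem of [1] is equivalent to the case $\mu=1$, $\varepsilon=q_0$, $w^{in}=e^{ikx\cdot d}$, $|d|=1$, with $w$ the magnetic field.

**The Maxwell problem.** Let $\varepsilon,\mu$ be constant complex $3\times3$ matrices such that
$$
\xi\cdot\varepsilon\xi\ne0,\qquad \xi\cdot\mu\xi\ne0\qquad(\xi\in\mathbb R^3\setminus\{0\}). \tag{2}
$$
The incident wave is $W^{in}=(p,\,d\times p)\,e^{ikx\cdot d}$, where $d\in\mathbb S^2$, $p\in\mathbb C^3\setminus\{0\}$ and $p\cdot d=0$. The total field $W=(E,H)\in L^2_{loc}(\mathbb R^3)^6$ satisfies
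$$
\operatorname{curl}E=ik\mu_DH,\qquad \operatorname{curl}H=-ik\varepsilon_DE \tag{3}
$$
in distributions, and $W-W^{in}$ satisfies the Silver–Müller radiation condition.

Our results apply to any solution of these problems. Unique solvability is not used.

### 1.2 Previous results

When the leading coefficient does not jump ($\varepsilon=1$ in (1)), corners always scatter and one incident wave determines a convex polygon or polyhedron. See Blåsten–Päivärinta–Sylvester [2], Hu–Salo–Vesalainen [3], Elschner–Hu [4], and the recent extension by Ruff–Xiao [5].

For $\varepsilon\neq1$ and for the Maxwell system, the best results known to us are the following.

- Hu, Li and Zou [1] proved uniqueness among rectangles in the TE problem.
- Ikehata treated convex polygons with equal interior and exterior wave speeds by the enclosure method; see the discussion in [1].
- Cakoni and Xiao [6] determined polygonal convex hulls when the contrast in the leading coefficient vanishes to second order at the vertices. They also indicate an extension to jumps at angles that are irrational multiples of $\pi$. For a jump at a general corner, their corner-scattering theorem and that of Xiao [7] exclude a class of fields. Related free boundary results are in [8, 9] and the survey [10].
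- Liu and Tsou [11] proved uniqueness and stability for convex polygons, assuming that the leading singular coefficient of the total field is nonzero at every vertex.
- For (3), Liu and Xiao [12] showed that right corners scatter a class of incident fields. Blåsten, Liu and Xiao [13] treated polyhedral corners. Their method gives uniqueness under regularity and non-vanishing assumptions on the total field at the vertices.

In the inverse problem, such conditions on the total field depend on the unknown scatterer. We remove them and impose no condition on the angles.

### 1.3 New results

Say that a compact convex set $K$ *carries* a far-field pattern if it is the pattern of a radiating solution of the vacuum equations in the complement of $K$. This is the notion behind the convex scattering support of Kusiak and Sylvester [14]. The pattern of any scatterer is carried by its closed convex hull.

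**Theorem 1 (polygons).** *Let $D$ be a polygon and let $w$ solve the planar problem.*

*(a) If $w^{in}=e^{ikx\cdot d}$, then $w^\infty\not\equiv0$.*

*(b) For any $w^{in}$ with $w^\infty\not\equiv0$, every compact convex set that carries $w^\infty$ contains $D$.*

*(c) Let $O$ be a vertex, possibly re-entrant, on the boundary of the unbounded component of $\mathbb R^2\setminus\overline D$. If its angle is not in $\pi\mathbb Q$ and $w^\infty\not\equiv0$, then the exterior field has no analytic continuation to a neighbourhood of $O$.*

**Theorem 2 (polyhedra).** *Let $D$ be a polyhedron and let $W$ solve the Maxwell problem. Suppose that*
$$
\varepsilon p\ne p\quad\text{or}\quad\mu(d\times p)\ne d\times p. \tag{4}
$$
*Then every compact convex set that carries the far-field pattern contains $D$. In particular, the pattern is not zero.*

Condition (4) is necessary: if it fails, $W^{in}$ itself solves (3) for every $D$. For scalar constants $(\varepsilon,\mu)\ne(1,1)$, it holds for every plane wave.

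**Corollary 3 (uniqueness).** *Let $D_1,D_2$ be two polygons, or two polyhedra whose constants satisfy (4). The two scatterers may have different material constants. If their far-field patterns for one plane wave agree on a nonempty open set of directions, then*
$$\operatorname{conv}\overline{D_1}=\operatorname{conv}\overline{D_2}.$$
*In particular, $D_1=D_2$ if both are convex.*

Indeed, the patterns agree everywhere by analyticity. By Theorems 1 and 2, each hull is the smallest compact convex set carrying the common pattern.

The main theorem of [1] is the case of two rectangles with $\mu=1$. Its proof rests on a local statement [1, Lemma 2.1]: two solutions defined near a right corner that satisfy the transmission conditions must vanish. The last remark of [1] anticipates an analogue for other angles. That analogue is false.

**Theorem 4 (failure of the local statement).** *Let $\varepsilon\in\mathbb C\setminus\{0,1\}$ and $\mu\in\mathbb C$. Let two lines meet at $0$ at an angle $\alpha$ such that $|\sin2n\alpha|\ge\theta^n$ for some $\theta\in(0,1)$ and all $n\ge1$. Almost every $\alpha$ has this property. Then, in some disc about $0$, there are solutions of*
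$$(\Delta+k^2)v=0,\qquad(\Delta+k^2\varepsilon\mu)u=0,\qquad u(0)=v(0)=1,$$
*with $u=v$ and $\partial_\nu u=\varepsilon\,\partial_\nu v$ on both lines.*

We do not claim to recover the material constants, or a non-convex scatterer beyond its hull.

**Method.** If the exterior field continues across a corner or an edge, the interior field can be computed from either adjacent face by solving a Cauchy problem. The two results must agree.

In three dimensions we continue this identity along the edge line to infinity, where only the incident wave remains. This adapts the classical argument for impenetrable polyhedra, in which a boundary condition is continued to infinity along a face [15, 16].

In the plane we use the identity to continue the exterior field to all of $\mathbb R^2$. The model is the rotation argument of Friedman and Isakov [17] for the conductivity equation. With two different wave speeds there is no exact rotational symmetry, and Lemma 9 replaces it.

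We use Rellich's lemma and the fact that an entire radiating solution vanishes [15]. We also use analyticity of solutions of elliptic equations and Holmgren's theorem [18, §8.6]. The latter says that a distribution solution of an equation with analytic coefficients that vanishes on one side of a noncharacteristic surface vanishes near that surface. For square systems with constant coefficients, both statements follow from the scalar case by applying the cofactor matrix.

## 2. Reduction to one vertex

**Lemma 5.** *In either problem, suppose that a nonempty compact convex set $K$ carries the far-field pattern and that $D\not\subset K$. Let $V$ be the incident field plus the corresponding radiating solution outside $K$. Then there are a vertex $O$ of $D$, a unit vector $\omega$ and $\delta>0$ such that:*

1. *$\overline D\setminus\{O\}\subset\{(x-O)\cdot\omega<0\}$, and $D$ coincides in $B_\delta(O)$ with a cone with apex $O$;*
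2. *$K\subset\{(x-O)\cdot\omega<-2\delta\}$;*
3. *the total field equals $V$ in $B_\delta(O)\setminus\overline D$.*

*Proof.* The set of unit vectors $\omega$ with $\max_{\overline D}x\cdot\omega>\max_Kx\cdot\omega$ is open, and it is nonempty by separation. Choose $\omega$ in this set so that $x\cdot\omega$ takes distinct values at the vertices of $D$. The maximum over $\overline D$ is then attained only at one vertex $O$. This gives 1 and 2 for small $\delta$.

The set $B_\delta(O)\setminus\overline D$ is connected, because the cone is Lipschitz. It misses $K$, and it meets the half-space $\{(x-O)\cdot\omega>0\}$, which misses $\overline D\cup K$. It therefore lies in the unbounded component of the complement of $\overline D\cup K$. There the two fields agree, by Rellich's lemma and analyticity. ∎

## 3. The Maxwell system

### 3.1 The Cauchy problem on a face

Let $\Pi$ be a plane. Choose right-handed orthonormal coordinates $(y_1,y_2,s)$ with $\Pi=\{s=0\}$. Maxwell's equations imply
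$$
\begin{aligned}
\partial_sE_1&=\partial_1E_3+ik(\mu H)_2,\\
\partial_sE_2&=\partial_2E_3-ik(\mu H)_1,\\
\partial_s(\varepsilon E)_3&=-\partial_1(\varepsilon E)_1-\partial_2(\varepsilon E)_2,
\end{aligned} \tag{5}
$$
together with the three equations obtained by replacing $(E,H,\varepsilon,\mu)$ by $(H,-E,\mu,\varepsilon)$. The total field satisfies these six equations in distributions, with coefficients $\varepsilon_D,\mu_D$.

For the constant interior coefficients, write the six equations as
$$
Q\,\partial_sU=A(\partial_y)U,\qquad Q(E,H)=\big(E_1,E_2,(\varepsilon E)_3,H_1,H_2,(\mu H)_3\big). \tag{6}
$$
Here $A(\partial_y)$ is a first-order operator with constant coefficients. The matrix $Q$ is invertible by (2), so $\Pi$ is noncharacteristic.

For a solution $V$ of the vacuum Maxwell equations, define
$$
\mathcal T_\Pi V(y,s)=\sum_{m=0}^\infty\frac{s^m}{m!}\big(Q^{-1}A(\partial_y)\big)^mQ^{-1}V(y,0). \tag{7}
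$$
This operator commutes with translations and derivatives parallel to $\Pi$.

**Lemma 6.** *For each $\delta>0$ there are $\delta'\in(0,\delta)$ and $C>0$ with the following property. If $z\in\Pi$ and $V$ is a bounded vacuum solution in $B_\delta(z)$, then $\mathcal T_\Pi V$ is analytic in $B_{\delta'}(z)$ and solves (6) there. It satisfies $Q\mathcal T_\Pi V=V$ on $\Pi$, and*
$$
\sup_{B_{\delta'}(z)}|\mathcal T_\Pi V|\le C\sup_{B_\delta(z)}|V|. \tag{8}
$$

*Proof.* The components of $e^{kx_4}V(x)$ are harmonic in four variables. By the interior estimates for harmonic functions, $V(\cdot,0)$ extends holomorphically to a bidisc of radius $2r$ about $z$, with bound $C_1\sup|V|$. Here $r\le1$ and $C_1$ depend only on $k$ and $\delta$.

On the bidisc of radius $r$, Cauchy's inequalities bound all derivatives of order at most $m$ by $C_1m!\,r^{-m}\sup|V|$. The $m$-th term of (7) is therefore at most $C_2(C_3|s|/r)^m\sup|V|$, with constants independent of $z$ and $V$. So the series converges uniformly for complex $|s|\le r/(2C_3)$, which gives analyticity and (8). Termwise differentiation gives (6), and setting $s=0$ gives the value on $\Pi$. ∎

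### 3.2 Continuation along an edge

**Proposition 7.** *Suppose that near $x_0$ the set $D$ is a wedge whose faces lie in distinct planes $\Pi_1,\Pi_2$ through $x_0$. Let $\ell$ be a unit vector parallel to $\Pi_1\cap\Pi_2$, and put*
$$N_\delta=\bigcup_{t\ge0}B_\delta(x_0+t\ell).$$
*Suppose that a vacuum solution $V$ in $N_\delta$ equals $W$ outside $\overline D$ near $x_0$, and that $V-W^{in}\to0$ as $|x|\to\infty$ in $N_\delta$. Then (4) fails.*

*Proof.* After decreasing $\delta$, we may assume that $V$ is bounded. Write $\mathcal T_j=\mathcal T_{\Pi_j}$. By Lemma 6, the series (7) define analytic fields $\mathcal T_1V$ and $\mathcal T_2V$ in a common tube $N_{\delta'}$.

*Step 1: both fields equal $W$ inside the wedge near $x_0$.* We first check that $W$ is analytic in $D$. Since $\operatorname{div}(\varepsilon E)=0$ there,
$$
\sum_{a,b}\varepsilon_{ab}\partial_a\partial_bE_c=\sum_{a,b}\varepsilon_{ab}\partial_a(\partial_bE_c-\partial_cE_b).
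$$
By (3), the right side is a first-order expression in $H$. The same computation applies to $H$. Thus $W$ solves a constant-coefficient second-order system with diagonal principal part, which is elliptic by (2).

Now work near an interior point of the $j$-th face, close to $x_0$. Let $\widetilde W$ equal $\mathcal T_jV$ in $D$ and $V$ outside. Since $Q\mathcal T_jV=V$ on the face, none of the six quantities differentiated in $s$ in (5) and its counterpart jumps. Hence $\widetilde W$, like $W$, solves these six equations in distributions with coefficients $\varepsilon_D,\mu_D$.

The difference $W-\widetilde W$ vanishes outside $D$. It therefore solves the constant-coefficient system (6) in a full neighbourhood of the point. By Holmgren's theorem it vanishes near the point. By analyticity, $W=\mathcal T_jV$ throughout the wedge near $x_0$.

*Step 2: passage to infinity.* The tube $N_{\delta'}$ is connected. By Step 1 and analyticity, $\mathcal T_1V=\mathcal T_2V$ in the whole tube, and this field solves Maxwell's equations there with the constant coefficients $\varepsilon,\mu$. Put
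$$
V_t(x)=e^{-ikt\,d\cdot\ell}\,V(x+t\ell),\qquad x\in B_\delta(x_0),\quad t\ge0.
$$
Since $\ell$ is parallel to both planes, $\mathcal T_1V_t=\mathcal T_2V_t$ in $B_{\delta'}(x_0)$, and this field solves the same equations.

As $t\to\infty$, $V_t\to W^{in}$ uniformly. By (8),
$$
U:=\mathcal T_1W^{in}=\mathcal T_2W^{in}\quad\text{in }B_{\delta'}(x_0).
$$
As a uniform limit of solutions, $U$ solves Maxwell's equations with coefficients $\varepsilon,\mu$.

*Step 3: $U=W^{in}$.* If $\tau$ is parallel to $\Pi_j$, then $\tau\cdot\nabla$ commutes with $\mathcal T_j$. Hence
$$(\tau\cdot\nabla)U=ik(\tau\cdot d)U.$$
Such vectors, for $j=1,2$, span $\mathbb R^3$. So $U=U_0e^{ikx\cdot d}$ with $U_0$ constant.

At $x_0$, the electric parts of $U$ and $W^{in}$ have the same tangential components on both planes, so they are equal. The same holds for the magnetic parts. Hence $U=W^{in}$.

Thus $W^{in}$ solves Maxwell's equations both in vacuum and with coefficients $\varepsilon,\mu$. Subtracting gives $\varepsilon p=p$ and $\mu(d\times p)=d\times p$. ∎

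**Proof of Theorem 2.** Suppose that $K$ carries the pattern and $D\not\subset K$. If $K$ is empty, replace it by a point. Take $O,\omega,\delta,V$ from Lemma 5.

By item 1 of that lemma, the cone at $O$ has an edge at which two non-coplanar faces meet. Choose $x_0\in B_{\delta/2}(O)$ in the relative interior of this edge. Orient its direction $\ell$ so that $\ell\cdot\omega\ge0$. By item 2, the tube $N_\delta$ misses $K$.

By item 3 and the decay of radiating solutions, Proposition 7 applies. This contradicts (4). Finally, the zero pattern is carried by a single point, so it cannot occur. ∎

## 4. The planar problem

### 4.1 An explicit transmission operator

Put
$$
c=k^2(\varepsilon\mu-1),\qquad \phi(z)=\sum_{m\ge0}\frac{(-cz/4)^m}{(m!)^2}.
$$
Then $\phi$ is entire, $\phi(0)=1$, and $4(z\phi''+\phi')=-c\phi$.

Let $L=\{s=0\}$ be a line through the origin, in orthonormal coordinates $(y,s)$. For $f$ smooth in a disc centred at the origin, define
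$$
Tf(y,s)=\frac{1+\varepsilon}2f(y,s)+\frac{1-\varepsilon}2f(y,-s)+\int_{-s}^s(s+\varepsilon t)\,\phi'(s^2-t^2)f(y,t)\,dt. \tag{9}
$$
The kernel comes from the classical Riemann function of the telegraph equation.

**Lemma 8.** *We have $(\Delta+k^2\varepsilon\mu)T=T(\Delta+k^2)$ and $\partial_yT=T\partial_y$. On $L$, we have $Tf=f$ and $\partial_sTf=\varepsilon\partial_sf$.*

*Proof.* Put $J(s,t)=\phi(s^2-t^2)$ and
$$Sf(y,s)=\frac12\int_{-s}^sJ(s,t)f(y,t)\,dt.$$
Then $J(s,\pm s)=1$ and $J_{ss}-J_{tt}=-cJ$. Differentiating twice and integrating by parts twice gives
$$
\begin{aligned}
2(\partial_s^2Sf-S\partial_s^2f)={}&(J_s+J_t)(s,s)f(y,s)+(J_s-J_t)(s,-s)f(y,-s)\\
&+\int_{-s}^s(J_{ss}-J_{tt})f\,dt.
\end{aligned}
$$
The first two terms vanish, because $J_s\pm J_t=2(s\mp t)\phi'$. Hence $(\Delta+c)S=S\Delta$.

One integration by parts shows that $T=\partial_sS+\varepsilon S\partial_s$, which gives the first identity. The other assertions follow directly from (9), where the integral vanishes to second order at $s=0$. ∎

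Now let $L_1,L_2$ be lines through $0$ at an angle $\alpha\notin\pi\mathbb Z$. Let $\nu_j$ be a unit normal to $L_j$, let $R_j$ be the reflection in $L_j$, and let $T_j$ be the operator (9) for $L_j$. The map $\rho=R_2R_1$ is a nontrivial rotation, through the angle $\pm2\alpha$.

Substituting $t=\sigma s$ in (9) gives
$$
T_jf=\frac{1+\varepsilon}2f+\frac{1-\varepsilon}2f\circ R_j+I_jf,\qquad
I_jf(x)=\int_{-1}^1s^2\kappa(s,\sigma)f(P_{j,\sigma}x)\,d\sigma, \tag{10}
$$
where
$$
s=x\cdot\nu_j,\qquad \kappa(s,\sigma)=(1+\varepsilon\sigma)\,\phi'\big(s^2(1-\sigma^2)\big),\qquad P_{j,\sigma}x=x-(1-\sigma)s\nu_j.
$$
The maps $P_{j,\sigma}$ are linear, and
$$
|P_{j,\sigma}x|^2=|x|^2-(1-\sigma^2)s^2. \tag{11}
$$

### 4.2 The continuation lemma

Let $v$ be analytic in $B_{r_0}$. Call $z\in\partial B_{r_0}$ *regular* if there are a disc $B'$ centred at $z$ and an analytic function on $B'$ that equals $v$ in $B'\cap B_{r_0}$. The regular points form an open subset of the circle.

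**Lemma 9.** *Suppose that $(\Delta+k^2)v=0$ and $T_1v=T_2v$ in $B_{r_0}$. If every orbit $\{\rho^nz:n\in\mathbb Z\}$ on $\partial B_{r_0}$ contains a regular point, then $v$ extends as a solution to a larger concentric disc.*

*Proof.* We show that $v-v\circ\rho$ is small compared with $v$ in a weighted analytic norm.

*Step 1: the norms.* Let $|\nabla^mf(x)|$ be the supremum of $|\partial_{\xi_1}\cdots\partial_{\xi_m}f(x)|$ over real unit vectors $\xi_1,\dots,\xi_m$. For $M\in\mathbb N$, $0<\eta\le1$, $\lambda>0$ and $r<r_0$, put
$$
\langle f\rangle(x)=\sum_{m=0}^M\frac{\eta^m}{m!}|\nabla^mf(x)|,\qquad
\|f\|=\max_{|x|\le r}e^{-\lambda|x|^2}\langle f\rangle(x).
$$
Leibniz's rule gives $\langle fg\rangle\le\langle f\rangle\langle g\rangle$. The chain rule gives $\langle f\circ P\rangle(x)\le\langle f\rangle(Px)$ for every real linear map $P$ of norm at most one. The norm $\|\cdot\|$ is invariant under rotations and reflections about $0$. Also $\|v\|<\infty$, since $M$ is finite and $r<r_0$.

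The constants $C_0,C_1,C_2,N,\eta_0$ below do not depend on $M,\eta,\lambda,r$.

*Step 2: the integral terms are small.* Since $\kappa$ is entire, Cauchy's inequalities on circles of radius $2$ give $\langle\kappa(x\cdot\nu_j,\sigma)\rangle\le C_0$ for $|x|\le r_0$ and $|\sigma|\le1$. Also
$$\langle s^2\rangle\le(|s|+\eta)^2\le2(s^2+\eta^2).$$
By (10) and (11), for $|x|\le r$,
$$
e^{-\lambda|x|^2}\langle I_jv\rangle(x)
\le2C_0\|v\|\int_{-1}^1(s^2+\eta^2)e^{-\lambda(1-\sigma^2)s^2}\,d\sigma
\le4C_0(\lambda^{-1}+\eta^2)\|v\|.
$$
The last inequality uses $1-\sigma^2\ge1-|\sigma|$.

Since $\varepsilon\ne1$, the identity $T_1v=T_2v$ can be written as
$$
v-v\circ\rho=\frac2{1-\varepsilon}\,(I_2v-I_1v)\circ R_1.
$$
Telescoping gives
$$
\|v-v\circ\rho^n\|\le |n|\,C_1(\lambda^{-1}+\eta^2)\|v\|\qquad(n\in\mathbb Z), \tag{12}
$$
with $C_1=16C_0/|1-\varepsilon|$.

*Step 3: a uniform bound.* Every point of $\overline{B_{r_0}}$ is mapped by some power of $\rho$ to an interior point or a regular boundary point. Near such a point, $v$ satisfies estimates $|\nabla^mv|\le C^{m+1}m!$ for all $m$.

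By compactness there are $N,C_2$ and $\eta_0\in(0,1]$ with the following property. For each $x\in B_{r_0}$ there is $n$ with $|n|\le N$ and
$$\langle v\rangle(\rho^nx)\le C_2\qquad\text{for all }M\text{ and all }\eta\le\eta_0.$$
Writing $v=v\circ\rho^n+(v-v\circ\rho^n)$ and using (12), we obtain
$$
\|v\|\le C_2+NC_1(\lambda^{-1}+\eta^2)\|v\|.
$$
Fix $\lambda$ large and $\eta\le\eta_0$ small, so that $NC_1(\lambda^{-1}+\eta^2)\le\frac12$. Then $\|v\|\le2C_2$ for all $M$ and all $r<r_0$. Therefore
$$
|\nabla^mv(x)|\le2C_2e^{\lambda r_0^2}\,m!\,\eta^{-m}\qquad(x\in B_{r_0},\ m\ge0).
$$

*Step 4: extension.* By this bound, the Taylor series of $v$ at any $x\in B_{r_0}$ converges in $B_{\eta/2}(x)$. Its sum equals $v$ on the convex set $B_{\eta/2}(x)\cap B_{r_0}$.

If two such discs overlap, the overlap contains the midpoint of their centres, which lies in $B_{r_0}$. So the two sums agree on the overlap. The sums thus define an analytic extension of $v$ to $B_{r_0+\eta/2}$. It solves the Helmholtz equation by analyticity. ∎

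**Proposition 10.** *Let $G\subset\mathbb R^2$ be a connected open set containing $0$. Suppose that $(\Delta+k^2)v=0$ in $G$ and that $T_1v=T_2v$ near $0$. Assume one of the following:*

*(i) $G$ contains a closed half-plane $\{x\cdot\omega\ge0\}$;*

*(ii) $G$ is unbounded and $\alpha\notin\pi\mathbb Q$.*

*Then $v$ is the restriction of a solution in $\mathbb R^2$.*

*Proof.* Let $B_{r_0}$ be the largest disc about $0$ to which the germ of $v$ at $0$ extends as a solution. Call the extension $\tilde v$. By Lemma 8, each $T_j\tilde v$ solves a Helmholtz equation and so is analytic. Hence $T_1\tilde v=T_2\tilde v$ throughout $B_{r_0}$.

Suppose $r_0<\infty$. If a path in $G$ starting at $0$ first meets $\partial B_{r_0}$ at $z$, then $z$ is regular for $\tilde v$. Indeed, $\tilde v=v$ near every earlier point of the path. For a disc $B'\subset G$ centred at $z$, the convex set $B'\cap B_{r_0}$ contains such points, so $\tilde v=v$ on it.

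In case (i), radial paths show that a closed semicircle consists of regular points. The rotation $\rho$ moves points in a fixed direction by an angle in $(0,\pi]$, so every orbit meets this semicircle.

In case (ii), there is at least one regular point, and hence an open arc of them. Every orbit is dense and meets this arc.

In both cases Lemma 9 contradicts the maximality of $r_0$. Thus $r_0=\infty$, and $\tilde v=v$ in the connected set $G$. ∎

### 4.3 Proof of Theorem 1

Place a vertex of $D$ at the origin, and let $L_1,L_2$ be the lines of its two sides. Take $\delta$ so small that $D\cap B_\delta$ is a sector. Suppose that $w=v$ in $B_\delta\setminus\overline D$, where $(\Delta+k^2)v=0$ in $B_\delta$. We claim that
$$
T_1v=T_2v\quad\text{in }B_\delta. \tag{13}
$$

By (1), the interior Cauchy data of $w$ on the $j$-th side are $(v,\varepsilon\partial_{\nu_j}v)$ in the weak sense. By Lemma 8, $T_jv$ has the same data and solves the same interior equation. Extend $w-T_jv$ from $D$ by zero across an interior part of this side. The extension is a weak solution of that Helmholtz equation, so it is analytic and therefore zero. Thus $T_1v=w=T_2v$ in the sector, and (13) follows by analyticity.

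**(a)** Suppose that $w^\infty=0$. Apply Lemma 5 with $K$ a point, and move $O$ to the origin. Then (13) holds with $v=w^{in}$, a nonzero multiple of $e^{ikx\cdot d}$.

Let $u=T_1v=T_2v$, and let $\tau_j$ be a unit tangent to $L_j$. Lemma 8 gives $\tau_j\cdot\nabla u=ik(\tau_j\cdot d)u$ for $j=1,2$, and $u(0)=v(0)$. Hence $u=v$. The conditions $\partial_{\nu_j}u=\varepsilon\partial_{\nu_j}v$ on $L_j$ now give $(\varepsilon-1)\,d\cdot\nu_j=0$ for $j=1,2$. This is impossible.

**(b)** Suppose that $K$ carries $w^\infty$ and $D\not\subset K$. As before, we may take $K$ nonempty. Apply Lemma 5, move $O$ to the origin, and put $v=V$ and $G=\mathbb R^2\setminus K$. Then (13) holds and $G\supset\{x\cdot\omega\ge0\}$.

By Proposition 10(i), $v-w^{in}$ extends to an entire radiating solution. It therefore vanishes, so $w^\infty=0$. This is a contradiction.

**(c)** Suppose that a continuation exists, and move $O$ to the origin. Let $G$ be the union of the unbounded exterior component and a small disc about $O$. The exterior field and its continuation define a solution $v$ in $G$ that satisfies (13). By Proposition 10(ii), $v$ is entire. As in (b), this gives $w^\infty=0$. ∎

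**Remark.** The proofs of Theorem 1(a), (b) and Theorem 2 use the interior equation only near the vertices of $\operatorname{conv}\overline D$. These results and Corollary 3 therefore also hold for inhomogeneous media that are constant in $D$ near each such vertex, with constants satisfying the stated conditions. The constants may differ from vertex to vertex.

## 5. Proof of Theorem 4

By the Borel–Cantelli lemma, almost every $\alpha$ satisfies $|\sin2n\alpha|\ge2^{-n}$ for all large $n$. If also $\alpha\notin\pi\mathbb Q$, the hypothesis holds for some $\theta$.

By Lemma 8, it suffices to find a solution of $(\Delta+k^2)v=0$ near $0$ with $v(0)=1$ and $\Lambda v=0$, where $\Lambda=T_1-T_2$. We can then take $u=T_1v$.

For a series $f=\sum f_m$ of homogeneous polynomials, put
$$\|f\|_*=\sum_m\max_{|x|\le1}|f_m|.$$
Expand the entire function $\kappa$ in (10) in powers of $s^2$. This shows that $I_j$ maps a homogeneous polynomial of degree $m$ to a sum of terms of degrees $m+2,m+4,\dots$. It also shows that $\|\Lambda f\|_*\le C\|f\|_*$.

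**Construction.** Write $z=x_1+ix_2$, with coordinates chosen so that $R_1z=\bar z$ and $R_2z=e^{2i\alpha}\bar z$. We seek $v=\sum_{n\ge0}v_n$, where
$$
v_n=h_n\sum_{l\ge0}\frac{(2n)!}{l!\,(2n+l)!}\Big(-\frac{k^2|z|^2}4\Big)^l,\qquad h_0=1,\qquad h_n=a_nz^{2n}+b_n\bar z^{2n}\quad(n\ge1).
$$
Each $v_n$ is a Fourier–Bessel solution of the Helmholtz equation, and $\|v_n\|_*\le e^{k^2/4}\|h_n\|_*$. For $n\ge1$ we have $\|h_n\|_*=|a_n|+|b_n|$.

The series $\Lambda v_n$ contains only even degrees at least $2n$, and $\Lambda v_0$ has no constant term. Put $\zeta=e^{4i\alpha}$. For $n\ge1$, the term of degree $2n$ in $\Lambda v_n$ is
$$
\frac{1-\varepsilon}2\Big(a_n(1-\zeta^n)\bar z^{2n}+b_n(1-\zeta^{-n})z^{2n}\Big). \tag{14}
$$
Here $|1-\zeta^{\pm n}|=2|\sin2n\alpha|\ge2\theta^n$.

Suppose that $F=\Lambda(v_0+\dots+v_{n-1})$ has no terms of degree below $2n$. This is true for $n=1$. By Lemma 8, $F$ solves a Helmholtz equation, so its term of degree $2n$ is harmonic. By (14), a unique choice of $a_n,b_n$ cancels this term, and the induction continues. Moreover,
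$$
\|h_n\|_*\le\frac{C'}{|1-\zeta^n|}\sum_{l<n}\|h_l\|_*,
$$
with $C'$ independent of $n$. Since $|1-\zeta^n|\le2$, it follows that
$$
\sum_{l\le n}\|h_l\|_*\le(2+C')^n\prod_{l=1}^n|1-\zeta^l|^{-1}. \tag{15}
$$

**Convergence.** We bound the product with an identity used by Hardy and Littlewood [19]. The function
$$
g(t)=\exp\sum_{n\ge1}\frac{t^n}{n(1-\zeta^n)}
$$
is holomorphic for $|t|<\theta$ and satisfies $g(\zeta t)=(1-t)g(t)$. Comparing coefficients shows that its $n$-th Taylor coefficient is $\prod_{l=1}^n(1-\zeta^l)^{-1}$. This product therefore grows at most exponentially in $n$.

By (15), there is $B$ such that $|v_n(x)|\le B^{n+1}|x|^{2n}$ for $|x|\le1$. So $\sum v_n$ converges uniformly in a small disc to a solution $v$ with $v(0)=1$.

By (10), $\Lambda(v_0+\dots+v_n)\to\Lambda v$ uniformly in that disc. These functions solve one Helmholtz equation, so their derivatives at $0$ converge as well. All derivatives of the analytic function $\Lambda v$ therefore vanish at $0$, and $\Lambda v=0$. ∎

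**Comparison with [1].** Take $\mu=1$. The vector fields $(\partial_2v,-\partial_1v)$ and $\varepsilon^{-1}(\partial_2u,-\partial_1u)$ are nonzero and divergence free. They solve Helmholtz equations with the distinct constants $k^2$ and $k^2\varepsilon$. On both lines they have equal tangential components and equal curls. They are thus a counterexample to the analogue of [1, Lemma 2.1] at the angle $\alpha$.

In this case the expansions begin
$$
v=1+\psi+O(|x|^4),\qquad u=1+\varepsilon\psi+O(|x|^4),\qquad
\psi=-\frac{k^2(x\cdot\nu_1)(x\cdot\nu_2)}{2\,\nu_1\cdot\nu_2}.
$$
The denominator shows why the construction fails at a right angle. The example also shows that, even at irrational angles, a purely local argument must in general exclude some fields with $v(0)\ne0$ and $\nabla v(0)=0$.
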